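\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Fixed-Parameter Hitting Sets for Depth-Four Circuits\\ with Bounded Bottom Fan-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct hitting sets for depth-four arithmetic circuits with bounded bottom fan-in and
unbounded top fan-in, of polynomial size with an exponent independent of the degree. In
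characteristic zero, let $f=\sum_{j=1}^s\prod_l Q_{jl}$ be a nonzero $n$-variate polynomial in
which every factor has degree at most $\delta$ and every product has degree at most $d$. Then $f$
is nonzero somewhere on an explicit set of
\[
        (2d)^{O(\delta^6d^2)}\,(ns)^{O(\delta^3)}
\]
integer points. Thus, for every fixed $\delta$, black-box identity testing for these circuits is
fixed-parameter tractable in the degree. This was previously known for $\delta=1$. The
construction repeatedly shrinks the arguments of a multilinear form, using one short seed for many
arguments at once.
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of
the class vanishes identically. An explicit small hitting set is a deterministic black-box
algorithm for polynomial identity testing. Depth-four circuits are a central case, because general
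circuits reduce to them~\cite{AV08}. When the bottom fan-in is bounded, shifted partial derivatives
give exponential lower bounds for such circuits~\cite{Kay12,GKKS14}, but identity testing is much
less well understood.

The main difficulty is cancellation among many products. Polynomial-size hitting sets are known for
top fan-in three~\cite{PS21,GOS25}, and quasi-polynomial ones for every constant top
fan-in~\cite{DDS21}. For sums of $s$ powers of degree-$\delta$ polynomials, Forbes~\cite{For15}
obtained size $(nd)^{O(\delta\log s)}$, and polynomial size is known when the exponent is large
compared with $s$~\cite{ST26}; see also~\cite{KST26}. Subexponential hitting sets are known for all
constant-depth circuits~\cite{LST21,AF22}. When the degree is small and there are many products,
none of these bounds is better than the brute-force bound $n^{O(d)}$.

We study this low-degree regime. Let $\Ccal(n,s,d,\delta)$ consist of the $n$-variate polynomials
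\[
        f=\sum_{j=1}^s\prod_l Q_{jl},\qquad \deg Q_{jl}\le\delta,\qquad \sum_l\deg Q_{jl}\le d,
\]
where $1\le\delta\le d$. Regarding $\delta$ as a constant, we ask:
\begin{center}
\emph{Is there an explicit hitting set of size $F(d)\,(ns)^{O(1)}$, with an exponent independent of $d$?}
\end{center}

Ghosal, Prakash, and Rao~\cite{GPR17} proved that identity testing at depth three, which is the
case $\delta=1$, is fixed-parameter tractable in the syntactic degree. They also showed that their
method does not extend to higher depth. For $\delta=1$ the partial derivatives of $f$ span a space
of dimension at most $2^ds$, so the recent theorem of Bhardwaj et al.~\cite{BLM26} gives a hitting
set of size $(2^dns)^{O(1)}$. That theorem does not answer the question for $\delta=2$, since the
derivatives of the single product $(x_1^2+\cdots+x_n^2)^{d/2}$ already span $n^{\Omega(d)}$
dimensions for fixed $d$. To our knowledge, the question was open for every $\delta\ge2$.

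Our main result answers it for all $\delta$ in characteristic zero.

\begin{theorem}[Fixed-parameter hitting sets]\label{thm:main}
Given $n,s\ge1$ and $1\le\delta\le d$, a deterministic algorithm running in time
\begin{equation}\label{eq:main}
        (2d)^{O(\delta^6d^2)}\,(ns)^{O(\delta^3)}
\end{equation}
outputs a set $\Hcal\subseteq\mathbb Z^n$ that is a hitting set for $\Ccal(n,s,d,\delta)$ over
every field of characteristic zero. The implied constants are absolute.
\end{theorem}

The exponent of $n$ must grow at least linearly with $\delta$ (Proposition~\ref{prop:lower}). For
fixed $\delta$, the bound~\eqref{eq:main} is polynomial in $ns$ when
$d=O\bigl(\sqrt{\log(ns)/\log\log(ns)}\bigr)$. We do not obtain polynomial size for all degrees,
even for sums of powers, and we do not treat unbounded bottom fan-in.

\subsection{Applications of the hitting set}
The same set $\Hcal$ hits two further classes. The first consists of the sums
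$\sum_{j\le s}g_j(Q_j)$ that have degree at most $d$, where $\deg Q_j\le\delta$ and the univariate
polynomials $g_j$ have arbitrary degree. This includes sums of high powers whose leading terms
cancel. The second is the border of $\Ccal(n,s,d,\delta)$, that is, its set of coefficientwise
limits. See Corollaries~\ref{cor:powers} and~\ref{cor:border}.

\subsection{Technical overview}
Polarization turns $f$ into a nonzero multilinear form $T(y_1,\ldots,y_\mu)$ with $\mu\le d$
arguments, which we call \emph{slots}. Fix a large prime $K$ and index the coordinates in each slot
by strings of $q\approx\log_Kn$ digits in base $K$. Testing all entries of $T$ costs $K^{\mu q}$.
We eliminate digits, keeping $T$ nonzero, until only $O_\delta(\mu+\log_Ks)$ remain in total. Then
we test all remaining entries.

To eliminate a digit from a slot, we restrict the slot to a subspace $U_\sigma$ of relative
dimension $1/K$, indexed by one of $K^{12}$ seeds $\sigma$. A fresh seed for every slot and digit
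would cost $n^{O(\mu)}$ again, so one seed has to serve many slots. This fails for general forms:
by a dimension count, some nonzero form with thirteen slots vanishes on $U_\sigma^{13}$ for every
seed.

\subsubsection{One seed for many slots}
We assign weights to the slots and show that, for our forms, one seed can serve a constant fraction
of the total weight. Multiply $T$ by all polynomials of a suitable multidegree, and then
differentiate once in each slot. For most slots, differentiation changes dimensions by only a
moderate factor. In those slots, directions from $U_\sigma$ are almost as good as arbitrary
directions (Lemma~\ref{lem:one}). Because derivatives commute, the losses in different slots add up
rather than compound (Lemma~\ref{lem:cube}). The resulting space is therefore large. On the other
hand, a shifted partial derivative bound shows that this space would be small unless many of the
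restricted derivatives could fall on $T$ without killing it (Proposition~\ref{prop:step}).

\subsubsection{Choosing the weights}
We do not control which slots a step serves. With equal weights, the same slots might be left
behind each time, and clearing them half at a time would cost $n^{O(\log\mu)}$. We instead favor the
slots that have the most digits left. The weights maximize a regularized average of the digit
counts, and we call this maximum the \emph{energy}. It starts at most $q$, is at least
$-O_\delta(\mu)$, and drops by a constant in each step. Hence $O_\delta(q+\mu)$ steps suffice
(Lemma~\ref{lem:many}), and all possible runs can be enumerated.

\subsection*{Organization.}
Section~\ref{sec:prelim} sets up local forms, pencils, and the subspaces $U_\sigma$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the
lower bound, and Section~\ref{sec:apps} the two applications.

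\section{Preliminaries}\label{sec:prelim}
The coefficients of a circuit over a field of characteristic zero generate a field that embeds in
$\C$. Since $\Hcal$ consists of integer points, we may work over $\C$. For weights $w_a$ we write
$w(S)=\sum_{a\in S}w_a$. The matrix norm $\|\cdot\|$ is the Frobenius norm.

\paragraph{Local forms.}
A multilinear form with slots $y_a$, $a\in P$, is \emph{$(r,\delta)$-local} if it is a sum of at
most $r$ terms
\[
        \prod_{B\in\pi}Q_B\bigl((y_a)_{a\in B}\bigr).
\]
Here $\pi$ is a partition of $P$ into blocks of size at most $\delta$, which may vary from term to
term, and each $Q_B$ is multilinear. This property is preserved by a linear substitution in a slot
and by fixing the value of a slot.

\begin{lemma}[Polarization]\label{lem:polar}
Let $f\in\Ccal(n,s,d,\delta)$ have degree $\mu\ge1$. Then
$T(y_1,\ldots,y_\mu):=(\partial_{y_1}\cdots\partial_{y_\mu}f)(0)$ is nonzero and
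$(sd^d,\delta)$-local, and
\begin{equation}\label{eq:polar}
        T(y_1,\ldots,y_\mu)=\sum_{S\subseteq[\mu]}(-1)^{\mu-|S|}f\Bigl(\sum_{a\in S}y_a\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $T(y,\ldots,y)$ is $\mu!$ times the top homogeneous part of $f$, so $T\ne0$. On
polynomials of degree $\mu$, derivatives and finite differences of order $\mu$ agree, which
gives~\eqref{eq:polar}. Each product has at most $d$ nonconstant factors. The Leibniz rule
distributes the $\mu$ derivatives among them in at most $d^d$ ways, and a term vanishes if some
factor receives more than $\delta$ derivatives.
\end{proof}

\paragraph{Pencils.}
A \emph{pencil on $V$} is a family of linear maps $A(v)$ between two finite-dimensional spaces,
depending linearly on $v\in V$. For a subspace $U\subseteq V$ and a subspace $Z$ of the source, put
$A(U)Z:=\sum_{v\in U}A(v)Z$ and $AZ:=A(V)Z$. The pencil $Z\to AZ$ is \emph{semistable of slope $g$}
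if $\dim AZ=g\dim Z$ and $\dim AZ'\ge g\dim Z'$ for all $Z'\subseteq Z$. We call $Z$
\emph{$g$-bounded for $A$} if
\[
        \dim(AZ/AZ')\le g\dim(Z/Z')\qquad\forall Z'\subseteq Z.
\]
Since $A(X\cap Z)\subseteq AX\cap AZ$, any two subspaces satisfy
\begin{equation}\label{eq:submod}
        \dim\bigl(A(X+Z)/AX\bigr)\le\dim\bigl(AZ/A(X\cap Z)\bigr).
\end{equation}

\begin{lemma}[Harder--Narasimhan filtration]\label{lem:HN}
Every $Z$ has a filtration $0=Z_0\subsetneq\cdots\subsetneq Z_h=Z$ whose induced pencils
$Z_j/Z_{j-1}\to AZ_j/AZ_{j-1}$ are semistable, of slopes $g_1\le\cdots\le g_h$. Each $Z_j$ is
$g_j$-bounded.
\end{lemma}

\begin{proof}
Choose $Z_j\supsetneq Z_{j-1}$ in $Z$ to minimize $\dim(AZ_j/AZ_{j-1})/\dim(Z_j/Z_{j-1})$.
Minimality gives semistability and the order of the slopes. Given $Z'\subseteq Z_j$, put
$X_i=Z'+Z_i$. By~\eqref{eq:submod} and semistability,
\[
        \dim(AX_i/AX_{i-1})\le g_i\dim\bigl(Z_i/(X_{i-1}\cap Z_i)\bigr)=g_i\dim(X_i/X_{i-1}).
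\]
Summing over $1\le i\le j$ proves the last claim.
\end{proof}

The next lemma is a linear version of the main step in Petridis's proof of Pl\"unnecke's
inequality~\cite{Pet12}.

\begin{lemma}[Inheritance]\label{lem:inherit}
Let $A,A'$ be pencils of operators on one space, with $A(v)A'(v')=A'(v')A(v)$ for all $v,v'$. If
$Z$ is $g$-bounded for $A$, then so is $A'Z$.
\end{lemma}

\begin{proof}
Let $\psi=A'(v')$. Given $X\subseteq\psi Z$, put $Z'=Z\cap\psi^{-1}X$. Then
\[
        \dim(A\psi Z/AX)=\dim(\psi AZ/\psi AZ')\le g\dim(Z/Z')=g\dim(\psi Z/X),
\]
so $\psi Z$ is $g$-bounded. A sum $Z_1+Z_2$ of $g$-bounded spaces is $g$-bounded:
apply~\eqref{eq:submod} to both steps of $X\subseteq X+Z_1\subseteq Z_1+Z_2$. Finally, $A'Z$ is a
finite sum of spaces $\psi Z$.
\end{proof}

We use one external result. It follows from King's criterion and the Kempf--Ness theorem.

\begin{fact}[Operator scaling \cite{Kin94,Gur04,GGOW18}]\label{fac:scaling}
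Let $Z\to AZ$ be a semistable pencil on $\C^N$ of slope $g>0$. For every $\varepsilon>0$, there are
bases of $Z$ and $AZ$ in which the matrices $A_i=A(e_i)$ satisfy
\[
        \Bigl\|\sum_iA_i^*A_i-I\Bigr\|+\Bigl\|\sum_iA_iA_i^*-g^{-1}I\Bigr\|\le\varepsilon .
\]
\end{fact}

\paragraph{Seeds and subspaces.}
Let $K\ge25$ be prime, let $\zeta=\exp(2\pi\sqrt{-1}/K)$, and let $V_k$ have the orthonormal basis
$(e_i)_{i\in\F_K^k}$. For $u=(x,z)\in\F_K^k\times\F_K^k$, the Weyl operator $W_u$ is the unitary map
\[
        W_ue_i=\zeta^{z\cdot i+z\cdot x/2}e_{i+x},
\]
with exponents computed in $\F_K$. We have $W_{tu}W_{t'u}=W_{(t+t')u}$. Hence
$\Pi_u=K^{-1}\sum_{t\in\F_K}W_{tu}$ is the orthogonal projection onto the fixed space of $W_u$.

A \emph{seed} is a pair $\sigma=(\alpha,\gamma)\in\F_{K^6}^2$, and $\E$ denotes the average over all
$K^{12}$ seeds. For $1\le k\le K/2$, let
\[
        u_k(\sigma):=\bigl(\Tr(\alpha\gamma^j)\bigr)_{0\le j<2k}\in\F_K^{2k},
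        \qquad U_{k,\sigma}:=\operatorname{im}\Pi_{u_k(\sigma)}\subseteq V_k,
\]
where $\Tr$ is the trace to $\F_K$. This is the small-bias set of~\cite{AGHP92}: for every nonzero
$v\in\F_K^{2k}$,
\begin{equation}\label{eq:bias}
        \E\,\zeta^{v\cdot u_k(\sigma)}=\Pr_\gamma\Bigl[\sum_jv_j\gamma^j=0\Bigr]\in[0,K^{-5}].
\end{equation}
Call $\sigma$ \emph{admissible} if $\Tr\alpha\ne0$; only a $1/K$ fraction of the seeds are not. For
an admissible seed the first coordinate of $x$ is nonzero, so
$\dim U_{k,\sigma}=\tr\Pi_{u_k(\sigma)}=K^{k-1}$. Define
\[
        J_{k,\sigma}:V_{k-1}\to V_k,\qquad
        J_{k,\sigma}e_i:=\sum_{t\in\F_K}W_{tu_k(\sigma)}e_{(0,i)} .
\]
Its columns are nonzero, lie in $U_{k,\sigma}$, and have disjoint supports. So its image is
$U_{k,\sigma}$. Each entry of $J_{k,\sigma}$ is zero or a power of $\zeta$.

\section{Hitting sets by digit elimination}\label{sec:upper}
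Sections~\ref{sec:one} and~\ref{sec:cube} bound the effect of restricting pencils to the subspaces
$U_{k,\sigma}$. Section~\ref{sec:step} applies these bounds to local forms, and
Section~\ref{sec:many} iterates the result. Section~\ref{sec:main} assembles the hitting set.

\subsection{Restricting one pencil}\label{sec:one}
We deduce a rank inequality from a Frobenius-norm estimate, as Lubotzky and Zelmanov~\cite{LZ08}
do for dimension expanders. Small-bias sets of Weyl operators were used by Ambainis and
Smith~\cite{AS04}, and~\eqref{eq:macwilliams} below is a form of the quantum MacWilliams
identity~\cite{SL97}.

\begin{lemma}[One pencil]\label{lem:one}
Let $5\le k\le K/2$, and let $Z\to AZ$ be a semistable pencil on $V_k$ of slope
$g\in[K^{5-k},K^{k-5}]$. Put
\[
        \Delta_\sigma:=\max_{X\subseteq Z}\bigl(\dim X-g^{-1}\dim A(U_{k,\sigma})X\bigr).
\]
Then $\E\,\Delta_\sigma\le K^{-1}\dim Z$.
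\end{lemma}

\begin{proof}
Let $\varepsilon\to0$ in Fact~\ref{fac:scaling}. The matrices stay bounded, so they converge along a
subsequence. Changing bases does not change $\Delta_\sigma$. Passing to the limit cannot decrease
it, because Grassmannians are compact and rank is lower semicontinuous. It therefore suffices to
bound $\E\Delta_\sigma$ for $gD\times D$ matrices, where $D=\dim Z$, satisfying
\[
        \sum_iA_i^*A_i=I,\qquad \sum_iA_iA_i^*=g^{-1}I .
\]

For an operator $M$ on $V_k$, let
\[
        \Lambda(M):=\sum_{i,j}M_{ji}A_i^*A_j,\qquad \Lambda'(M):=\sum_{i,j}M_{ij}A_iA_j^*.
\]
Write $u=u_k(\sigma)$, and let $v$ run over an orthonormal basis of $U_{k,\sigma}$. Then
$\Lambda(\Pi_u)=\sum_vA(v)^*A(v)$ and $\Lambda'(\Pi_u)=\sum_vA(v)A(v)^*$. If $P_X$ and $P_Y$ are the
orthogonal projections onto $X$ and $Y=A(U_{k,\sigma})X$, then
\[
        \tr\bigl(P_X\Lambda(\Pi_u)\bigr)=\sum_v\|A(v)P_X\|^2
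        \le\sum_v\|P_YA(v)\|^2=\tr\bigl(P_Y\Lambda'(\Pi_u)\bigr).
\]
Put $h(u)=\|\Lambda(W_u)\|^2$ and $h'(u)=\|\Lambda'(W_u)\|^2$. Substituting
$K\Pi_u=I+\sum_{t\ne0}W_{tu}$ and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:defect}
        \Delta_\sigma\le\sum_{t\ne0}\Bigl(\sqrt{D\,h(tu)}+\sqrt{gD\,h'(tu)}\Bigr).
\end{equation}

The functions $h$ and $h'$ are Fourier transforms of each other. Indeed, with
$\tau_{ijlm}=\tr(A_lA_i^*A_jA_m^*)$, expanding the norms gives
\[
        h(x,z)=\sum_{i,l}\zeta^{z\cdot(i-l)}\,\tau_{i,\,i+x,\,l,\,l+x},\qquad
        h'(x',z')=\sum_{i,j}\zeta^{z'\cdot(i-j)}\,\tau_{i,\,j,\,i+x',\,j+x'}.
\]
Summing first over $z'$ shows that
\begin{equation}\label{eq:macwilliams}
        h(x,z)=K^{-k}\sum_{x',z'}\zeta^{z'\cdot x-z\cdot x'}h'(x',z').
\end{equation}
By Fourier inversion, the same identity holds with $h$ and $h'$ exchanged. Both functions are
nonnegative, with $h(0)=D$ and $h'(0)=D/g$. For $t\ne0$, apply~\eqref{eq:bias} to every term
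of~\eqref{eq:macwilliams} with $(x',z')\ne0$, and do the same in the inverse identity. This gives
\[
        \E\,h(tu)\le K^{-k}h'(0)+K^{-5}h(0)\le2K^{-5}D,\qquad
        \E\,h'(tu)\le K^{-k}h(0)+K^{-5}h'(0)\le2K^{-5}D/g .
\]
By~\eqref{eq:defect} and Jensen's inequality, $\E\Delta_\sigma\le2K\sqrt{2K^{-5}}\,D\le D/K$.
\end{proof}

\subsection{Restricting commuting pencils}\label{sec:cube}
We now restrict several pencils with the same seed. The space reached after the first restriction
depends on the seed. To handle this dependence, we bound the loss in every fixed quotient.

\begin{lemma}[Commuting pencils]\label{lem:cube}
Let $C$ be a finite set and let $N_S$, $S\subseteq C$, be finite-dimensional spaces. For $b\in C$,
let $5\le k_b\le K/2$ and $G_b=K^{k_b-5}$. Suppose that we are given pencils
$M_b:N_S\to N_{S\cup b}$ on $V_{k_b}$, for all $b\notin S$, such that:
\begin{enumerate}
\item $M_a(v)$ and $M_b(v')$ commute for $a\ne b$, and $M_bN_S=N_{S\cup b}$;
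\item $N_\emptyset$ is $G_b$-bounded for $M_b$, for every $b\in C$.
\end{enumerate}
Then the subspace $N^\sigma:=\bigl(\prod_{b\in C}M_b(U_{k_b,\sigma})\bigr)N_\emptyset$ of $N_C$
satisfies
\[
        \E\dim(N_C/N^\sigma)\le\sum_{b\in C}\Bigl(\frac{\dim N_C}{K}+\frac{\dim N_{C\setminus b}}{G_b}\Bigr).
\]
\end{lemma}

\begin{proof}
Setting $M_b=0$ on $N_S$ for $b\in S$ gives commuting pencils on $\bigoplus_SN_S$, so
Lemma~\ref{lem:inherit} applies to them and to their transposes
$A_b:N_S^*\to N_{S\setminus b}^*$.

Let $b\in S$ and $Z\subseteq N_S^*$. By Lemma~\ref{lem:inherit}, $N_{S\setminus b}$ is
$G_b$-bounded for $M_b$. The annihilator $X\subseteq N_{S\setminus b}$ of $A_bZ$ satisfies
$M_bX\subseteq Z^\perp$. Hence
\begin{equation}\label{eq:minslope}
        \dim Z\le\dim(N_S/M_bX)\le G_b\dim(N_{S\setminus b}/X)=G_b\dim A_bZ .
\end{equation}

Let $E_S\subseteq N_S^*$ be the annihilator of
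$\bigl(\prod_{a\in S}M_a(U_{k_a,\sigma})\bigr)N_\emptyset$. It depends on $\sigma$, and
$A_b(U_{k_b,\sigma})E_S\subseteq E_{S\setminus b}$. We claim that every subspace $Z\subseteq N_S^*$
that does not depend on $\sigma$ satisfies
\begin{equation}\label{eq:invariant}
        \E\dim(Z\cap E_S)\le\sum_{a\in S}\Bigl(\frac{\dim Z}{K}+\frac{\dim A_aZ}{G_a}\Bigr).
\end{equation}
The lemma is the case $S=C$, $Z=N_C^*$.

We use induction on $|S|$, starting from $E_\emptyset=0$. Fix $b\in S$, take the filtration $(Z_j)$
of Lemma~\ref{lem:HN} for the pencil $A_b$, and put $Y_j=A_bZ_j$. By~\eqref{eq:minslope}, all slopes
are at least $1/G_b$. Let $g_1,\ldots,g_t$ be those that are at most $G_b$. The remaining part is
small:
\begin{equation}\label{eq:steep}
        \dim(Z/Z_t)\le G_b^{-1}\dim A_bZ .
\end{equation}

Let $e_j=\dim(Z_j\cap E_S)$ and $e_j'=\dim(Y_j\cap E_{S\setminus b})$. The image of $Z_j\cap E_S$ in
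$Z_j/Z_{j-1}$ has dimension $e_j-e_{j-1}$. The restricted pencil maps it into the image of
$Y_j\cap E_{S\setminus b}$ in $Y_j/Y_{j-1}$, which has dimension $e_j'-e_{j-1}'$. Apply
Lemma~\ref{lem:one} to the pieces $j\le t$ and sum by parts:
\begin{equation}\label{eq:abel}
        \E\,e_t\le\frac{\dim Z}{K}+\sum_{j=1}^t\frac{\E\,e_j'-\E\,e_{j-1}'}{g_j}
        =\frac{\dim Z}{K}+\sum_{j=1}^tc_j\,\E\,e_j',
\end{equation}
where $c_j=g_j^{-1}-g_{j+1}^{-1}$ for $j<t$ and $c_t=g_t^{-1}$. These coefficients are nonnegative,
so we may bound each $\E\,e_j'$ by the induction hypothesis for $Y_j$.

It remains to evaluate the resulting sums. First, $\sum_jc_j\dim Y_j=\dim Z_t\le\dim Z$. Next, let
$a\in S\setminus b$. By Lemmas~\ref{lem:HN} and~\ref{lem:inherit}, $A_aZ_j$ is $g_j$-bounded for
$A_b$. Therefore
\[
        \sum_{j=1}^tc_j\dim A_aY_j
        =\sum_{j=1}^t\frac{\dim(A_bA_aZ_j/A_bA_aZ_{j-1})}{g_j}
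        \le\sum_{j=1}^t\dim(A_aZ_j/A_aZ_{j-1})\le\dim A_aZ .
\]
Since $\dim(Z\cap E_S)\le e_t+\dim(Z/Z_t)$, these estimates together with~\eqref{eq:steep}
and~\eqref{eq:abel} prove~\eqref{eq:invariant}.
\end{proof}

\subsection{One elimination step}\label{sec:step}
From now on, forms have at most $\mu$ slots, and
\[
        K\ge(25\mu)^\mu,\qquad L:=21\delta,\qquad \rho:=4\delta L .
\]
In this subsection, each slot $a\in P$ has a weight $w_a\in\{1,\rho,\rho^2,\ldots\}$ and ranges over
$V_{k_a}$, where $k_a=Lw_a\le K/2$. We write $w=w(P)$.

Let $R_\ell$ be the space of polynomials that are homogeneous of degree $\ell_a$ in the $K^{k_a}$
coordinates of $y_a$, for every $a\in P$. Fix $\ell_a=K^{k_a-w_a}$ and put $D=\dim R_\ell$. The
dimension of $R_\ell$ is a product of binomial coefficients. Raising $\ell_a$ by one multiplies it by
$(K^{k_a}+\ell_a)/(\ell_a+1)$, and lowering $\ell_a$ by one divides it by
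$(K^{k_a}+\ell_a-1)/\ell_a$. Hence, for $S\subseteq P$,
\begin{equation}\label{eq:dims}
        \dim R_{\ell+\mathbf 1_S}\le2^{|S|}K^{w(S)}D,\qquad
        \dim R_{\ell-\mathbf 1_S}\le K^{-w(S)}D .
\end{equation}
Let $\partial_a$ be the pencil of directional derivatives in $y_a$, and let
$\partial_S=\prod_{a\in S}\partial_a$. For a multilinear form $T$, the space $\partial_ST$ is
spanned by the forms obtained by fixing the slots in $S$. A product of spaces of polynomials means
the span of the products.

Locality enters only through the following weighted version of the shifted partial derivative bound
of~\cite{Kay12,GKKS14}.

\begin{lemma}[Shifted derivatives]\label{lem:shifted}
If $T$ is $(r,\delta)$-local, then for every $S\subseteq P$,
\[
        \dim\bigl(\partial_ST\cdot R_{\ell-\mathbf 1_{P\setminus S}}\bigr)
        \le rD\,K^{-3w/4+(\delta+1)w(S)} .
\]
\end{lemma}

\begin{proof}
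It suffices to treat one term $\prod_{B\in\pi}Q_B$. A block disjoint from $S$ contributes a fixed
factor. The blocks that meet $S$ are of two kinds.

Suppose that some slot of $B\setminus S$ is heavier than every slot of $B\cap S$. The weights are
powers of $\rho$, so $w(B\cap S)\le\delta w(B)/\rho$. Thus
\[
        \dim\partial_{B\cap S}Q_B\le K^{Lw(B\cap S)}\le K^{w(B)/4}.
\]
Together, these blocks contribute a space of dimension at most $K^{w/4}$.

Every other block meeting $S$ has $w(B\setminus S)\le\delta w(B\cap S)$. Let $\Gamma$ be the union of
the sets $B\setminus S$ over these blocks, so that $w(\Gamma)\le\delta w(S)$. Their differentiated
factors multiply $R_{\ell-\mathbf 1_{P\setminus S}}$ into
$R_{\ell-\mathbf 1_{P\setminus(S\cup\Gamma)}}$. By~\eqref{eq:dims}, this space has dimension at most
$DK^{-w+(\delta+1)w(S)}$. Multiplying the two bounds proves the lemma.
\end{proof}

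\begin{proposition}[One seed serves a constant fraction of the weight]\label{prop:step}
Let $T\ne0$ be $(r,\delta)$-local, and suppose that $w>4\log_Kr+12$. Then there are an admissible
seed $\sigma$ and a set $S\subseteq P$ with $w(S)\ge w/(8\delta)$ such that $T$ remains nonzero when
all slots $a\in S$ are simultaneously restricted to $U_{k_a,\sigma}$.
\end{proposition}

\begin{proof}
Put $X_0=T\cdot R_\ell$, $G_a=K^{k_a-5}$, and $G_H=\prod_{a\in H}G_a$. We proceed in four steps.

\medskip\noindent\textbf{Step 1: Set aside the slots of large growth.} For $H\subseteq P$, define
\[
        \phi(H):=\min_{X\subseteq\partial_HX_0}
        \Bigl(\frac{\dim(\partial_HX_0/X)}{G_H}+\dim\partial_{P\setminus H}X\Bigr).
\]
Fix a monomial order. The leading monomial of $T$ divides the leading monomial of every nonzero
element of $X_0$. Differentiating by that monomial is therefore injective on $X_0$, and so
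$\phi(\emptyset)\ge D$.

Choose $H$ to maximize $(10\mu)^{|H|}\phi(H)$. Write $\phi=\phi(H)$ and $C=P\setminus H$. Then
\begin{equation}\label{eq:phi}
        \phi\ge D/K,\qquad \phi(H\cup b)\le\frac{\phi}{10\mu}\quad\forall b\in C .
\end{equation}
Taking $X=0$ and using~\eqref{eq:dims} gives $\phi\le DK^{w+1}/G_H$. Hence $G_H\le K^{w+2}$. Since
$G_a\ge K^{16\delta w_a}$ and $w\ge2$, it follows that
\begin{equation}\label{eq:H}
        w(H)\le w/(8\delta).
\end{equation}

\medskip\noindent\textbf{Step 2: Make the other slots bounded.} By~\eqref{eq:phi}, for every
$b\in C$ there is $X_b\subseteq\partial_{H\cup b}X_0$ with
\[
        \dim(\partial_{H\cup b}X_0/X_b)\le\frac{G_HG_b\phi}{10\mu},\qquad
        \dim\partial_{C\setminus b}X_b\le\frac{\phi}{10\mu}.
\]
Let $Y=\sum_{b\in C}\partial_{C\setminus b}X_b$, so that $\dim Y\le\phi/10$. Choose
$X\subseteq\partial_HX_0$ to minimize
\[
        \dim(\partial_HX_0/X)+\sum_{b\in C}G_b^{-1}\dim\bigl((\partial_bX+X_b)/X_b\bigr).
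\]
At $\partial_HX_0$ this quantity is at most $G_H\phi/10$. So the minimizer has codimension at most
$G_H\phi/10$, and the definition of $\phi$ gives $\dim\partial_CX\ge9\phi/10$. Minimality also gives
\begin{equation}\label{eq:bounded}
        \dim\bigl((\partial_bX+X_b)/(\partial_bX'+X_b)\bigr)\le G_b\dim(X/X')
        \qquad\forall X'\subseteq X,\ b\in C .
\end{equation}

For $S\subseteq C$, set
\[
        N_S:=\partial_SX\big/\{g\in\partial_SX:\partial_{C\setminus S}\,g\subseteq Y\}.
\]
The derivatives induce commuting pencils $M_b$ with $M_bN_S=N_{S\cup b}$. The subspace factored out
in $N_{\{b\}}$ contains $\partial_bX\cap X_b$. Thus~\eqref{eq:bounded} shows that $N_\emptyset$ is
$G_b$-bounded for $M_b$. Moreover, $\dim N_C\ge4\phi/5$.

\medskip\noindent\textbf{Step 3: Choose the seed.} By~\eqref{eq:dims},
$\dim N_{C\setminus b}\le2K^{w_b}D$, while $G_b\ge K^{w_b+2}$. Lemma~\ref{lem:cube},
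\eqref{eq:phi}, and $K\ge25\mu$ now give
\[
        \E\dim(N_C/N^\sigma)\le\frac{\mu}{K}\dim N_C+\frac{2\mu D}{K^2}
        \le\Bigl(\frac1{25}+\frac1{10}\Bigr)\dim N_C .
\]
By Markov's inequality, some admissible seed has $\dim N^\sigma\ge\frac12\dim N_C\ge D/K^2$. For this
seed, the space
\[
        \mathcal S:=\Bigl(\prod_{b\in C}\partial_b(U_{k_b,\sigma})\Bigr)\partial_H\,(T\cdot R_\ell)
\]
has dimension at least $D/K^2$, since $N^\sigma$ is a subquotient of it.

\medskip\noindent\textbf{Step 4: Find the restricted slots.} Call $S\subseteq P$ \emph{live} if $T$
remains nonzero when all slots $a\in S\setminus H$ are restricted to $U_{k_a,\sigma}$. Expand the
generators of $\mathcal S$ by the Leibniz rule. The term in which exactly the derivatives indexed by
$S$ fall on $T$ vanishes unless $S$ is live. Hence
\[
        \mathcal S\subseteq\sum_{S\text{ live}}\partial_ST\cdot R_{\ell-\mathbf 1_{P\setminus S}} .
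\]
If every live set had $w(S)\le w/(4\delta)$, then Lemma~\ref{lem:shifted} would give
\[
        D/K^2\le2^\mu rDK^{-w/4}\le rDK^{1-w/4},
\]
contrary to $w>4\log_Kr+12$. So some live set $S$ has $w(S)>w/(4\delta)$. By~\eqref{eq:H}, the set
$S\setminus H$ has the required properties.
\end{proof}

\subsection{Many elimination steps}\label{sec:many}
Let $T$ be a form on $V_{q_1}\times\cdots\times V_{q_\mu}$ with $q_a\le K/2$. We call $q_a$ the
\emph{height} of slot $a$. A \emph{move} consists of an admissible seed $\sigma$ and integers
$0\le k_a\le q_a$. In every slot with $k_a>0$, it substitutes the map
\[
        I\otimes J_{k_a,\sigma}:\ V_{q_a-1}=V_{q_a-k_a}\otimes V_{k_a-1}\longrightarrow
        V_{q_a-k_a}\otimes V_{k_a}=V_{q_a}.
\]
This lowers the height of those slots by one and preserves locality. Put
\[
        m:=2L\rho\bigl(\mu+4\lceil\log_Kr\rceil+12\bigr),\qquad c:=\frac1{16\delta\rho}.
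\]

\begin{lemma}[Arbitrary weights]\label{lem:move}
Let $T\ne0$ be $(r,\delta)$-local, and let $p$ be a probability vector with $mp_a\le q_a$ for all
$a$. Then some move keeps $T$ nonzero and lowers a set $S$ of slots with $p(S)\ge c$.
\end{lemma}

\begin{proof}
Let $P=\{a:mp_a\ge L\}$. For $a\in P$, let $w_a$ be the largest power of $\rho$ not exceeding
$mp_a/L$. Then $Lw_a\le q_a$ and
\[
        w(P)\ge\frac{m-L\mu}{L\rho}\ge\frac m{2L\rho}>4\log_Kr+12 .
\]
Choose basis vectors at which $T$ is nonzero. Fix the slots outside $P$ to these vectors. In each
slot $a\in P$, fix the first $q_a-Lw_a$ digits to those of the chosen vector. What remains is a
nonzero $(r,\delta)$-local form on $\prod_{a\in P}V_{Lw_a}$.

Let $\sigma$ and $S$ be given by Proposition~\ref{prop:step} for this form. The move with $k_a=Lw_a$
for $a\in S$, and $k_a=0$ otherwise, keeps $T$ nonzero. Finally,
$p(S)\ge Lw(S)/m\ge Lw(P)/(8\delta m)\ge c$.
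\end{proof}

We choose the weights by regularized maximization over capped distributions, as in boosting proofs
of the hard-core lemma~\cite{Imp95,BHK09}.

\begin{lemma}[Energy decrease]\label{lem:many}
Let $T\ne0$ be $(r,\delta)$-local, with all heights equal to $q\le K/2$. Some sequence of at most
\[
        t_*:=\bigl\lceil4c^{-1}(q+\mu/c)\bigr\rceil+1
\]
moves turns $T$ into a nonzero form whose heights sum to less than $m$.
\end{lemma}

\begin{proof}
For a vector of heights $\mathbf q$, let $\mathcal P(\mathbf q)$ be the set of probability vectors
with $mp_a\le q_a$ for all $a$. This compact convex set is nonempty exactly when $\sum_aq_a\ge m$.
In that case, define
\[
        F_{\mathbf q}(p):=\sum_ap_aq_a-\frac\mu c\sum_ap_a^2,\qquad
        \mathcal E(\mathbf q):=\max_{p\in\mathcal P(\mathbf q)}F_{\mathbf q}(p).
\]
Heights never increase, so $-\mu/c\le\mathcal E(\mathbf q)\le q$ throughout.

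While $\mathcal P(\mathbf q)\ne\emptyset$, apply Lemma~\ref{lem:move} to the maximizer $p$. The new
heights are $\mathbf q'=\mathbf q-\mathbf 1_S$. Let
$p'\in\mathcal P(\mathbf q')\subseteq\mathcal P(\mathbf q)$. Expanding the quadratic function
$F_{\mathbf q}$ at its maximizer and using Cauchy--Schwarz gives
\[
        F_{\mathbf q}(p')\le\mathcal E(\mathbf q)-\frac\mu c\sum_a(p_a'-p_a)^2
        \le\mathcal E(\mathbf q)-\frac{(p(S)-p'(S))^2}{c}.
\]
Also $F_{\mathbf q'}(p')=F_{\mathbf q}(p')-p'(S)$. Since $p(S)\ge c$, either $p'(S)\ge c/2$ or
$p(S)-p'(S)\ge c/2$. In both cases $F_{\mathbf q'}(p')\le\mathcal E(\mathbf q)-c/4$. Thus every move
either ends the process or lowers the energy by at least $c/4$, and there are at most $t_*$ moves.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\nu=\lceil\log_2(2n)\rceil$, and let $K$ be a prime between $(25d\nu)^d$ and $2(25d\nu)^d$. Let
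$q=\lceil\log_Kn\rceil$ and $r=sd^d$. Then $q\le K/2$, $(q+1)^d\le K$, and $n\le K^q\le Kn$. Let
$\operatorname{pr}:V_q\to\C^n$ be the projection onto the first $n$ coordinates.

\emph{Construction.} For each $1\le\mu\le d$, start from the heights $(q,\ldots,q)$. List all
sequences of at most $t_*$ moves whose final heights $q_a$ sum to less than $m$. For such a
sequence, let $\Theta_a:V_{q_a}\to\C^n$ be the composition of $\operatorname{pr}$ with the maps
substituted in slot $a$. In each substituted map, replace every entry $\zeta^j$, $0\le j<K$, by
$\xi^j$. This gives matrices $\Theta_a(\xi)$ over $\mathbb Z[\xi]$, of degree at most $t_*K$, with
$\Theta_a(\zeta)=\Theta_a$. Let $\Hcal$ consist of the origin and all points
\[
        \sum_{a\in S}\Theta_a(\xi)e_{i_a},\qquad
        S\subseteq[\mu],\quad i_a\in\F_K^{q_a},\quad \xi\in\{0,1,\ldots,\mu t_*K\},
\]
over all $\mu$ and all listed sequences.

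\emph{Correctness.} The origin hits nonzero constants. Let $f\in\Ccal(n,s,d,\delta)$ have degree
$\mu\ge1$, and let $T$ be as in Lemma~\ref{lem:polar}. Apply Lemma~\ref{lem:many} to $T$ composed
with $\operatorname{pr}$ in every slot. We obtain a listed sequence and indices $i_a$ for which the
polynomial
\[
        \xi\longmapsto T\bigl(\Theta_1(\xi)e_{i_1},\ldots,\Theta_\mu(\xi)e_{i_\mu}\bigr)
\]
is nonzero at $\zeta$. Its degree is at most $\mu t_*K$, so it is nonzero at one of the listed
integers. By~\eqref{eq:polar}, $f$ is nonzero at a point of $\Hcal$.

\emph{Running time.} At each step there are at most $K^{12}(q+1)^d\le K^{13}$ moves, and each listed
sequence has at most $K^m$ index tuples. We have
\[
        t_*=O(\delta^3q+\delta^6d),\qquad m=O\bigl(\delta^3(d+\log_Ks)\bigr).
\]
So the number of points is $(ns)^{O(\delta^3)}K^{O(\delta^6d)}$. The prime $K$ and the field
$\F_{K^6}$ can be found by exhaustive search, and each point can be computed, in $(Kn)^{O(1)}$ bit
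operations. Finally, use $\nu^j\le j!\,e^\nu$ with $j=O(\delta^6d^2)=O(d^8)$. This gives
$K^{O(\delta^6d)}\le(2d)^{O(\delta^6d^2)}n^{O(1)}$, which proves~\eqref{eq:main}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
A standard dimension count shows that factors $s$ and $n^{\Omega(\delta)}$ are necessary.

\begin{proposition}[Size lower bound]\label{prop:lower}
Let $n\ge2$ and $s\le\binom{\lceil n/2\rceil+d-\delta}{d-\delta}$. Every hitting set for
$\Ccal(n,s,d,\delta)$ has at least $s\binom{\lfloor n/2\rfloor+\delta}{\delta}$ points.
\end{proposition}

\begin{proof}
Choose distinct monomials $x^{\alpha_1},\ldots,x^{\alpha_s}$ of degree at most $d-\delta$ in the
first $\lceil n/2\rceil$ variables. Consider the polynomials $\sum_jx^{\alpha_j}Q_j$, where each
$Q_j$ has degree at most $\delta$ in the other variables. They form a linear space of the stated
dimension inside the class. On any smaller set of points, some nonzero element of this space
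vanishes.
\end{proof}

\section{Applications}\label{sec:apps}
Let $\Hcal$ be the set constructed in Section~\ref{sec:main}.

\begin{corollary}[Sums of powers with cancellation]\label{cor:powers}
In characteristic zero, $\Hcal$ hits every nonzero $f=\sum_{j=1}^sg_j(Q_j)$ with $\deg f\le d$ and
$\deg Q_j\le\delta$, where the $g_j$ are univariate polynomials of arbitrary degree.
\end{corollary}

\begin{proof}
Let $\mu=\deg f\ge1$. By the chain rule,
\[
        \bigl(\partial_{y_1}\cdots\partial_{y_\mu}\,g_j(Q_j)\bigr)(0)
        =\sum_\pi g_j^{(|\pi|)}(Q_j(0))\prod_{B\in\pi}
        \Bigl(\Bigl(\prod_{a\in B}\partial_{y_a}\Bigr)Q_j\Bigr)(0),
\]
where $\pi$ ranges over the at most $d^d$ partitions of $[\mu]$. Terms with a block larger than
$\delta$ vanish. So the conclusions of Lemma~\ref{lem:polar} hold for $f$, and the proof of
Theorem~\ref{thm:main} uses nothing else about $f$.
\end{proof}

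\begin{corollary}[Border circuits]\label{cor:border}
Over $\C$, the set $\Hcal$ hits every nonzero coefficientwise limit $f$ of polynomials in
$\Ccal(n,s,d,\delta)$.
\end{corollary}

\begin{proof}
Let $\mu=\deg f\ge1$. The form $T=(\partial_{y_1}\cdots\partial_{y_\mu}f)(0)$ is nonzero and
satisfies~\eqref{eq:polar}. The Leibniz expansion in Lemma~\ref{lem:polar}, applied to the
approximating polynomials, shows that $T$ is a limit of $(sd^d,\delta)$-local forms. This property is
preserved by linear substitutions and by fixing slots. Locality was used only through
Lemma~\ref{lem:shifted}, which bounds the rank of a matrix whose entries are linear in $T$. Such a
bound passes to limits, so the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
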